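\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\sess}{\sigma_{\rm ess}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\large A short proof of the existence of low lying spectral gaps in weak magnetic fields}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cornean, Helffer and Purice proved that a two dimensional periodic Schr\"odinger operator in the magnetic field $\epsilon B_0+\kappa\epsilon B(\epsilon x)$ has, at the bottom of its spectrum, spectral islands separated by gaps of order $\epsilon$. We give an elementary proof of their theorem.

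First, we compare the operator with a magnetic Laplacian, by factoring out the periodic ground state and using a first order homogenization corrector written with covariant derivatives. Second, we locate the spectrum of this magnetic Laplacian with creation and annihilation operators. Neither a non-crossing condition nor the slow variation of the field is needed, and the remainder in the width of the islands improves from $\epsilon^{4/3}$ to $\epsilon^{3/2}$.
\end{abstract}

\section{Introduction}

This paper concerns the lowest part of the spectrum of a periodic Hamiltonian in the plane, in a weak magnetic field which need not be constant and does not decay. It was shown in \cite{CHP1} that this part of the spectrum splits into narrow islands, reminiscent of the Landau levels. The proof given there goes through magnetic Wannier functions, a Feshbach reduction, an effective magnetic matrix and a pseudodifferential calculus designed for slowly varying fields.

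Our purpose is to obtain the result by integration by parts and basic spectral theory. Energies of order $\epsilon$ only see the effective mass at the bottom of the first band, so there is no need to construct a Hamiltonian for the whole band.

\subsection{Preliminaries}\label{SS-prel}

Let $\Gamma\subset\R^2$ be a lattice and let $V$ be a real, smooth, $\Gamma$-periodic potential. We identify periodic functions with functions on $\T:=\R^2/\Gamma$, and give $\T$ the Lebesgue measure normalized to have mass one. Norms and scalar products without a subscript refer to $L^2(\R^2)$, and $\Cc:=\Cc(\R^2)$. Given a smooth vector potential $A:\R^2\to\R^2$, we set
\[
D_j:=\partial_j-iA_j\,,\qquad \beta:=\curl A=\partial_1A_2-\partial_2A_1\,,\qquad H_A:=-D_1^2-D_2^2+V\,.
\]
The operators $D_j$ are skew-symmetric on $\Cc$ and satisfy, for every smooth function $p$,
\begin{equation}\label{comm}
[D_j,p]=\partial_jp\,,\qquad [D_1,D_2]=-i\beta\,.
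\end{equation}
We write $\|Df\|^2:=\sum_j\|D_jf\|^2$ and $\|D^2f\|^2:=\sum_{j,k}\|D_jD_kf\|^2$. For vectors, $(x_1,x_2)^\perp:=(-x_2,x_1)$. Accordingly $(\partial_1^\perp,\partial_2^\perp):=(-\partial_2,\partial_1)$ and $(D_1^\perp,D_2^\perp):=(-D_2,D_1)$.

The letter $\Sigma$ stands for either the spectrum $\sigma$ or the essential spectrum $\sess$; a statement involving $\Sigma$ holds for both choices. We use four standard facts.

\medskip
\noindent\textbf{F1.} A magnetic Schr\"odinger operator with a smooth real vector potential and a bounded real scalar potential is essentially self-adjoint on $\Cc$ \cite{LS}. We keep the same symbol for its closure.

\medskip
\noindent\textbf{F2.} The lowest eigenvalue of $-\Delta+V$ on $\T$ has a smooth, strictly positive eigenfunction $u$ (see \cite[Section XIII.12]{RS4}). As in \cite{CHP1}, we add a constant to $V$ so that this eigenvalue is zero. We normalize $u$ so that
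\[
\Delta u=Vu\,,\qquad w:=u^2\,,\qquad \int_\T w=1\,.
\]

\noindent\textbf{F3.} If $T$ is closed and densely defined, then $T^*T$ and $TT^*$ are self-adjoint and non-negative. By the polar decomposition, their restrictions to $(\ker T)^\perp$ and $(\ker T^*)^\perp$ respectively are unitarily equivalent (see \cite{De}). In particular $\Sigma(T^*T)\setminus\{0\}=\Sigma(TT^*)\setminus\{0\}$.

\medskip
\noindent\textbf{F4.} Let $S$ and $W$ be self-adjoint, with $t_-\le W\le t_+$ for some real numbers $t_\pm$. If $\lambda\in\Sigma(S)$, then $\Sigma(S+W)$ meets $[\lambda+t_-,\lambda+t_+]$.

To check F4, shift $W$ so that $t_\pm=\pm t$. If $\sigma(S+W)$ misses $[\lambda-t,\lambda+t]$, then $\|(S+W-\lambda)f\|\ge t'\|f\|$ for some $t'>t$. Hence $\|(S-\lambda)f\|\ge(t'-t)\|f\|$ and $\lambda\notin\sigma(S)$. For $\sess$ the same inequalities hold for $f$ orthogonal to a finite dimensional space, and Weyl's criterion applies.

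\subsection{The main result}

Let $B_0>0$ and let $B:\R^2\to\R$ be smooth and bounded, with $B_-:=\inf B$ and $B_+:=\sup B$. For $(\epsilon,\kappa)\in[0,1]^2$ we denote by $H^{\epsilon,\kappa}$ the operator $H_A$, where $A$ is any smooth vector potential for the field
\begin{equation}\label{field}
B_{\epsilon,\kappa}(x):=\epsilon B_0+\kappa\epsilon B(\epsilon x)\,.
\end{equation}
The constant $m>0$, which depends only on $V$ and $\Gamma$, is defined in \eqref{defL} below. For $k=0,1,2,\dots$ we put
\begin{equation}\label{Ik}
I_k:=\big[(2k+1)\,m\epsilon\,(B_0+\kappa B_-)\,,\ (2k+1)\,m\epsilon\,(B_0+\kappa B_+)\big]\,.
\end{equation}
The Hausdorff distance of two closed sets $X,Y\subset\R$ in a compact window $K$ is measured by
\[
d_K(X,Y):=\max\Big\{\sup_{\lambda\in X\cap K}\dist(\lambda,Y)\,,\ \sup_{\lambda\in Y\cap K}\dist(\lambda,X)\Big\}\,,\qquad \sup\emptyset:=0\,.
\]

\begin{theorem}\label{main}
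For every integer $N\ge1$ there are $C_1>0$ and $\epsilon_0,\kappa_0\in(0,1)$ with the following property. If $0<\epsilon\le\epsilon_0$ and $0\le\kappa\le\kappa_0$, one can find $a_0<b_0<a_1<\dots<a_N<b_N$, with $a_0=\inf\sigma(H^{\epsilon,\kappa})$, such that
\begin{align}
&\sigma(H^{\epsilon,\kappa})\cap[a_0,b_N]\subset\bigcup_{k=0}^N[a_k,b_k]\,,\label{incl}\\
&\dim{\rm Ran}\,E_{[a_k,b_k]}(H^{\epsilon,\kappa})=+\infty\,, &&0\le k\le N\,,\label{rank}\\
&b_k-a_k\le(2k+1)\,m\,(B_+-B_-)\,\kappa\epsilon+C_1\epsilon^{3/2}\,, &&0\le k\le N\,,\label{width}\\
&a_{k+1}-b_k\ge mB_0\,\epsilon\,, &&0\le k\le N-1\,.\label{gap}
\end{align}
Every point of $[a_k,b_k]$ lies within $C_1\epsilon^{3/2}$ of $I_k$.

In addition, for each compact $K\subset\R$ there is $C_K>0$ such that
\begin{equation}\label{haus}
d_K\big(\sigma(H^{\epsilon,\kappa}),\sigma(H^{\epsilon,0})\big)\le C_K\sqrt{\kappa\epsilon}\,,\qquad\forall(\epsilon,\kappa)\in[0,1]^2\,.
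\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.4]{CHP1} the first two Bloch eigenvalues are assumed not to cross, the width is bounded by $C_0\kappa\epsilon+C_1\epsilon^{4/3}$, and the gaps are bounded below by $\epsilon/C_2$. These bounds follow from \eqref{width} and \eqref{gap}, with $C_2=1/(mB_0)$ and any $C_0>(2N+1)m(B_+-B_-)$. Our proof uses only the bounds $B_-\le B\le B_+$, so $B(\epsilon x)$ may be replaced in \eqref{field} by any smooth function with values in $[B_-,B_+]$.
\end{remark}

\begin{remark}\label{R-haus}
The left hand side of \eqref{haus} is printed in \cite{CHP1} as $\dist_H(\sigma(H^{\epsilon,\kappa})\cap K,\sigma(H^{\epsilon,0})\cap K)$. This has to be understood as $d_K$. Taken literally the estimate is false for some compact sets $K$, because spectrum can leave $K$ through its boundary. Appendix \ref{A-haus} gives a counterexample, and shows that the two quantities agree when $\partial K$ is not too close to the spectrum.
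\end{remark}

\subsection{More on the state of the art}

For a constant field and an isolated first band, Helffer and Sj\"ostrand \cite{HS} proved that the islands have width $\mathcal O(\epsilon^\infty)$. We do not recover that precision. The case of the fields \eqref{field} is due to Cornean, Helffer and Purice \cite{CHP1}. In \cite{CHP2} they removed the non-crossing condition by using quasi Wannier functions, and also allowed a periodic background magnetic field, which is not considered here. The gaps in \cite{CHP2} are still obtained from the pseudodifferential analysis of \cite{CHP1}. Their recent paper \cite{CHP3} constructs Peierls--Onsager effective Hamiltonians without slow variation, by means of tight frames and the magnetic calculus. Meng \cite{Me} builds approximate eigenfunctions attached to effective Landau levels; such a construction exhibits spectrum, but does not exclude it from the gaps.

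Each of our tools has a known source. The ground state substitution is classical, and is used to study the first band in \cite{KS} and \cite[Appendix A]{CHP1}. For $A=0$, the resolvent estimate \eqref{sandwich} below is due to Birman and Suslina \cite{BS}. Our proof of it follows the method of the first approximation of Zhikov and Pastukhova \cite{Zh,ZP}, with a corrector and a stream function for the flux. The ladder argument of Section \ref{S-model} is the one Iwatsuka \cite{Iw} used for asymptotically constant fields, with an interval in place of the limiting value. The estimate \eqref{haus} is deduced in \cite{CHP1} from \cite{CP} (see also \cite{Ne}). We prove it directly, by averaging over translated cut-offs in the manner of Avron, van Mouche and Simon \cite{AMS}.

What we add is the observation that the corrector computation can be carried out with the $D_j$ in place of the $\partial_j$. The unbounded vector potential then never appears, and the only new term is the small commutator in \eqref{comm}. Together with the ladder argument, this is enough to prove the theorem.

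\subsection{Main steps in the proof}

\noindent\textbf{Step 1: Reduction to a magnetic Laplacian, see Section \ref{S-eff}.} We introduce $L_A=-\sum M_{jk}D_jD_k$, with a constant positive matrix $M$. If $|\beta|\le h$, then up to a unitary equivalence the operators $(H_A+h)^{-1}$ and $(L_A+h)^{-1}$ differ by $\mathcal O(h^{-1/2})$. Hence at energies of order $h$ their spectra, and also their essential spectra, are $\mathcal O(h^{3/2})$ apart.

\medskip
\noindent\textbf{Step 2: The spectrum of $L_A$, see Section \ref{S-model}.} There is a first order operator $Q$ with $Q^*Q=L_A-m\beta$ and $QQ^*=L_A+m\beta$. Comparing these two operators shows that $\sigma(L_A)$ lies in the union of the $I_k$, and that each $I_k$ contains essential spectrum.

\medskip
\noindent\textbf{Step 3: Conclusion, see Section \ref{S-proof}.} The first two steps give \eqref{incl}--\eqref{gap}. A separate localization argument on discs of radius about $(\kappa\epsilon)^{-1/2}$ gives \eqref{haus}.

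\section{The effective Hamiltonian}\label{S-eff}

In this section $A$ is any smooth vector potential and $h>0$ is any number such that $\|\beta\|_\infty\le h$. The letters $c$ and $C$ denote positive constants which depend only on $V$ and $\Gamma$.

\subsection{The correctors and the effective mass}

The first relation in \eqref{comm} gives $D_j(u^2D_jv)=uD_j^2(uv)-u(\partial_j^2u)v$. Since $\Delta u=Vu$, we obtain
\begin{equation}\label{gs}
uH_A(uv)=-\sum_jD_j(wD_jv)\,,\qquad v\in\Cc\,.
\end{equation}
In particular $H_A\ge0$.

Let $\mathbf e_1,\mathbf e_2$ be the canonical basis of $\R^2$. Because $\partial_kw$ has mean zero, the elliptic equation $\dv(w\nabla\chi_k)=-\partial_kw$ has a real smooth solution $\chi_k$ on $\T$. The periodic field $w(\mathbf e_k+\nabla\chi_k)$ is then divergence free, so it is the sum of its mean and of the rotated gradient of a smooth periodic function $\psi_k$:
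\begin{equation}\label{cell}
w\,(\delta_{jk}+\partial_j\chi_k)=M_{jk}+\partial_j^\perp\psi_k\,,\qquad M_{jk}:=\int_\T w\,(\delta_{jk}+\partial_j\chi_k)\,.
\end{equation}
Testing the equation for $\chi_k$ against $\chi_j$ gives $M_{jk}=\int_\T w\,(\mathbf e_j+\nabla\chi_j)\cdot(\mathbf e_k+\nabla\chi_k)$. Thus $M$ is real and symmetric. Since periodic gradients have mean zero, $\xi\cdot M\xi\ge(\min w)|\xi|^2$. We define
\begin{equation}\label{defL}
L_A:=-\sum_{j,k}M_{jk}D_jD_k\,,\qquad m:=\sqrt{\det M}\,.
\end{equation}
A linear change of variables turns $L_A$ into an ordinary magnetic Laplacian, so F1 applies to it. For the rest of this section we write $H$ and $L$ for $H_A$ and $L_A$.

The function $w-1$ has mean zero, hence $w-1=\dv\eta=\sum_j[D_j,\eta_j]$ for a smooth periodic field $\eta$. It follows that
\begin{equation}\label{osc}
|\langle v,(w-1)f\rangle|\le C\big(\|Dv\|\,\|f\|+\|v\|\,\|Df\|\big)\,,\qquad v,f\in\Cc\,.
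\end{equation}

\subsection{Ladder operators and a priori estimates}

Put $P_j:=\sum_k(M^{1/2})_{jk}D_k$. Then $L=-P_1^2-P_2^2$ and $[P_1,P_2]=-im\beta$ on $\Cc$. Let $Q$ be the closure of $P_1+iP_2$ defined on $\Cc$. On that space $Q^*=-P_1+iP_2$, and
\begin{equation}\label{ladder}
Q^*Q=L-m\beta\,,\qquad QQ^*=L+m\beta\,.
\end{equation}
The left hand sides are self-adjoint and the right hand sides are essentially self-adjoint on $\Cc$. Therefore \eqref{ladder} holds between self-adjoint operators.

\begin{lemma}\label{L-apriori}
For all $f,v\in\Cc$,
\begin{align}
h\|f\|+h^{1/2}\|Df\|+\|D^2f\|&\le C\,\|(L+h)f\|\,,\label{apL}\\
h\|v\|+h^{1/2}\|Dv\|&\le C\,\|(H+h)(uv)\|\,.\label{apH}
\end{align}
\end{lemma}

\begin{proof}
Let $g:=(L+h)f$. From
\begin{equation}\label{form}
c\|Df\|^2+h\|f\|^2\le\langle f,(L+h)f\rangle\le\|f\|\,\|g\|
\end{equation}
we get $h\|f\|\le\|g\|$, and then $c\|Df\|^2\le h^{-1}\|g\|^2$. The same argument proves \eqref{apH}, since \eqref{gs} gives $\langle uv,(H+h)(uv)\rangle=\|uDv\|^2+h\|uv\|^2$.

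It remains to bound the second derivatives. By \eqref{ladder}, every $\phi\in\Cc$ satisfies
\[
c\|D\phi\|^2\le\langle\phi,L\phi\rangle\le\min\big\{\|Q\phi\|^2,\|Q^*\phi\|^2\big\}+mh\|\phi\|^2\,.
\]
Take $\phi=Qf$ or $\phi=Q^*f$. The minimum is then at most $\|(L-m\beta)f\|^2$ or $\|(L+m\beta)f\|^2$ respectively, and both are bounded by $C\|g\|^2$. Also $h\|\phi\|^2\le Ch\|Df\|^2\le C\|g\|^2$. Hence $\|DQf\|+\|DQ^*f\|\le C\|g\|$. On $\Cc$ each $D_k$ is a linear combination of $Q$ and $Q^*$ with constant coefficients, and \eqref{apL} follows.
\end{proof}

\subsection{Comparison of the resolvents}

\begin{proposition}\label{P-res}
There is a unitary operator $U$ on $L^2(\R^2)$ such that
\[
\big\|(H+h)^{-1}-U(L+h)^{-1}U^*\big\|\le C\,h^{-1/2}\,.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} We first show that
\begin{equation}\label{sandwich}
\big\|(H+h)^{-1}-u\,(L+h)^{-1}u\big\|\le C\,h^{-1/2}\,.
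\end{equation}
Let $f,v\in\Cc$ and set
\[
g:=(L+h)f\,,\qquad \phi:=(H+h)(uv)\,,\qquad F:=f+\sum_k\chi_kD_kf\in\Cc\,.
\]
By \eqref{cell} and the first relation in \eqref{comm},
\[
wD_jF=\sum_kM_{jk}D_kf+D_j^\perp\Big(\sum_k\psi_kD_kf\Big)+s_j\,,\qquad s_j:=\sum_k\big(w\chi_kD_j-\psi_kD_j^\perp\big)D_kf\,.
\]
We apply $-D_j$ and sum over $j$. Using \eqref{gs} and $\sum_jD_jD_j^\perp=-[D_1,D_2]=i\beta$, we find
\begin{equation}\label{key}
u(H+h)(uF)-g=-\sum_jD_js_j-i\beta\sum_k\psi_kD_kf+h(w-1)f+hw(F-f)\,.
\end{equation}
Here $\|s_j\|\le C\|D^2f\|$ and $\|F-f\|\le C\|Df\|$. Take the scalar product of \eqref{key} with $v$, move $D_j$ onto $v$ in the first term on the right, and use \eqref{osc} for the third. This gives
\[
\big|\langle\phi,uF\rangle-\langle v,g\rangle\big|\le C\,\|Dv\|\big(\|D^2f\|+h\|f\|\big)+C\,h\|v\|\,\|Df\|\le C\,h^{-1/2}\|\phi\|\,\|g\|\,,
\]
where the last inequality is Lemma \ref{L-apriori}. As $\|F-f\|\le Ch^{-1/2}\|g\|$, we may replace $F$ by $f$ on the left. Substituting $f=(L+h)^{-1}g$ and $v=u^{-1}(H+h)^{-1}\phi$, we arrive at
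\[
\big|\big\langle\phi,\big(u(L+h)^{-1}-(H+h)^{-1}u^{-1}\big)g\big\rangle\big|\le C\,h^{-1/2}\|\phi\|\,\|g\|\,.
\]
By F1, both $g$ and $\phi$ range over dense subspaces. So the operator in parentheses has norm at most $Ch^{-1/2}$, and multiplying it on the right by $u$ proves \eqref{sandwich}.

\medskip
\noindent\textbf{Step 2.} Let $T:=u(L+h)^{-1/2}$, so that $TT^*=u(L+h)^{-1}u$. Both $T$ and $T^*$ are injective, hence F3 gives a unitary $U$ with $TT^*=U\,T^*T\,U^*$. Next,
\[
T^*T-(L+h)^{-1}=(L+h)^{-1/2}(w-1)(L+h)^{-1/2}\,.
\]
For $f\in\Cc$, the estimate \eqref{osc} and the first inequality in \eqref{form} give
\[
|\langle f,(w-1)f\rangle|\le C\|f\|\,\|Df\|\le C\,h^{-1/2}\|(L+h)^{1/2}f\|^2\,.
\]
Since $(L+h)^{1/2}\Cc$ is dense, the self-adjoint operator $T^*T-(L+h)^{-1}$ has norm at most $Ch^{-1/2}$. Together with \eqref{sandwich}, this proves the proposition.
\end{proof}

\begin{corollary}\label{C-spec}
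For every $\Lambda>0$ there are $h_\Lambda,C_\Lambda>0$, depending only on $\Lambda$, $V$ and $\Gamma$, such that the following holds for $h\le h_\Lambda$. Each point of $\Sigma(H)\cap[0,\Lambda h]$ lies within $C_\Lambda h^{3/2}$ of a point of $\Sigma(L)$, and the same is true with $H$ and $L$ exchanged.
\end{corollary}

\begin{proof}
Let $\lambda\in\Sigma(H)\cap[0,\Lambda h]$. By Proposition \ref{P-res} and F4 there is $t\in\Sigma((L+h)^{-1})$ with $|t-(\lambda+h)^{-1}|\le Ch^{-1/2}$. If $2C(\Lambda+1)h^{1/2}\le1$, then $t\ge(2(\Lambda+1)h)^{-1}$. Thus $t=(\mu+h)^{-1}$ with $\mu\in\Sigma(L)$, and
\[
|\lambda-\mu|=(\lambda+h)(\mu+h)\,\big|t-(\lambda+h)^{-1}\big|\le2C(\Lambda+1)^2h^{3/2}\,.
\]
The argument is symmetric in $H$ and $L$.
\end{proof}

\section{Spectral analysis of the model operator}\label{S-model}

From now on we fix a real function $\zeta\in\Cc$, supported in the open unit disc, with $\|\zeta\|=1$. For an interval $J$ and $n\ge0$ we write $nJ:=\{nt:t\in J\}$.

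\begin{proposition}\label{P-model}
Assume that $0<\beta_-\le\beta\le\beta_+$ for two constants $\beta_\pm$, and let $J:=[m\beta_-,m\beta_+]$. Then $\sigma(L_A)\subset\bigcup_{k\ge0}(2k+1)J$, and every interval $(2k+1)J$ meets $\sess(L_A)$.
\end{proposition}

\begin{proof}
Let $X:=\Sigma(Q^*Q)\subset[0,\infty)$. We first check that $X$ is not empty. For $y\in3\mathbb Z^2$, let $\varphi_y$ be the gauge function which Lemma \ref{L-gauge} associates with $A$ and the unit disc centered at $y$. The functions $f_y:=e^{i\varphi_y}\zeta(\cdot-y)$ are orthonormal, and $\|Df_y\|\le\|\nabla\zeta\|+3\beta_+$. So $\|Qf_y\|$ is bounded in $y$, and $Q^*Q$ cannot have compact resolvent. Thus $\sess(Q^*Q)\neq\emptyset$.

By \eqref{ladder} we have $QQ^*=Q^*Q+2m\beta$. Combining F3 and F4 we obtain two rules.
\begin{itemize}
\item[(i)] If $\mu\in X$ and $\mu>0$, then $\mu\in\Sigma(QQ^*)$, hence $X$ meets $\mu-2J$.
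\item[(ii)] If $\mu\in X$, then $\Sigma(QQ^*)$ meets $\mu+2J\subset(0,\infty)$, hence $X$ meets $\mu+2J$.
\end{itemize}
Start from any $\mu\in X$ and apply (i) as long as the current point is positive. Each step lowers the point by at least $2m\beta_-$ and stays in $X\subset[0,\infty)$, so we reach $0$ after some number $k\ge0$ of steps. This shows that $0\in X$ and that $\mu\in2kJ$. Starting from $0$ and applying (ii) repeatedly, we see that $X$ meets $2kJ$ for every $k\ge0$.

Finally $L_A=Q^*Q+m\beta$ and $2kJ+J=(2k+1)J$, so both claims follow from F4.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S-proof}

\subsection{Locating the spectral islands}

Let $\beta=B_{\epsilon,\kappa}$ and $\tau:=mB_0\epsilon$. Choose $\kappa_0\in(0,1)$ with $(2N+3)\kappa_0\|B\|_\infty\le B_0/4$, and let $\kappa\le\kappa_0$. Proposition \ref{P-model} applies with $\beta_\pm=\epsilon(B_0+\kappa B_\pm)$, and its intervals $(2k+1)J$ are the $I_k$ of \eqref{Ik}. For $k\le N+1$, all points of $I_k$ are within $\tau/4$ of $(2k+1)\tau$. Consequently the $I_k$ with $k>N$ lie in $[(2N+\frac{11}4)\tau,\infty)$.

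We use Corollary \ref{C-spec} with $h:=2B_0\epsilon\ge\|\beta\|_\infty$ and $\Lambda:=(N+1)m$, so that $\Lambda h=(2N+2)\tau$. Put $\rho:=C_\Lambda h^{3/2}$, and choose $\epsilon_0\in(0,1)$ so small that $h\le h_\Lambda$ and $\rho\le\tau/8$ for $\epsilon\le\epsilon_0$. For $0\le k\le N$ define
\[
[a_k,b_k]:=I_k+[-2\rho,2\rho]\ \subset\ \big[(2k+\tfrac12)\tau,(2k+\tfrac32)\tau\big]\,.
\]
Then \eqref{width} and \eqref{gap} hold with $C_1:=4C_\Lambda(2B_0)^{3/2}$, and $[a_k,b_k]$ lies within $C_1\epsilon^{3/2}$ of $I_k$.

Let $\lambda\in\sigma(H^{\epsilon,\kappa})$ with $\lambda\le b_N$. Then $0\le\lambda\le\Lambda h$, so $\lambda$ is within $\rho$ of $\sigma(L_A)$ and hence of some $I_k$. Necessarily $k\le N$, which proves \eqref{incl} and shows that there is no spectrum below $a_0$.

Conversely, for $k\le N$ the interval $I_k\subset[0,\Lambda h]$ contains a point of $\sess(L_A)$. By Corollary \ref{C-spec}, the open interval $(a_k,b_k)$ contains a point of $\sess(H^{\epsilon,\kappa})$. This proves \eqref{rank}.

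In particular $a_0\le\inf\sigma(H^{\epsilon,\kappa})<b_0$. Raising $a_0$ to $\inf\sigma(H^{\epsilon,\kappa})$ does not change the spectral projection of $[a_0,b_0]$ and preserves all the estimates. The first part of the theorem is proved.

\subsection{The dependence on $\kappa$}

We have $\|B_{\epsilon,\kappa}-B_{\epsilon,0}\|_\infty\le\kappa\epsilon\|B\|_\infty$ and $\kappa\epsilon\le\sqrt{\kappa\epsilon}$. Hence \eqref{haus} follows by applying the next proposition to $H^{\epsilon,\kappa}$ and $H^{\epsilon,0}$, in both orders.

\begin{proposition}\label{P-stab}
There is an absolute constant $C$ such that, if $A$ and $A'$ are smooth vector potentials with $\|\curl(A'-A)\|_\infty\le\delta$, then
\[
\dist\big(\lambda,\sigma(H_{A'})\big)\le C\Big(\sqrt{\delta\,(\lambda+\|V\|_\infty)}+\delta\Big)\,,\qquad\forall\lambda\in\sigma(H_A)\,.
\]
\end{proposition}

\begin{proof}
It suffices to treat $\delta>0$. Let $d:=\dist(\lambda,\sigma(H_{A'}))$ and $r:=\delta^{-1/2}$. For $y\in\R^2$, let $\Omega_y$ be the disc of center $y$ and radius $r$, and put $\zeta_y(x):=r^{-1}\zeta((x-y)/r)$. By Lemma \ref{L-gauge}, on $\Omega_y$ we can write $A'=A+\alpha+\nabla\varphi$ with $\dv\alpha=0$ and $|\alpha|\le3/r$. For $f\in\Cc$, with $D=\nabla-iA$,
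\begin{align*}
e^{-i\varphi}(H_{A'}-\lambda)(e^{i\varphi}\zeta_yf)={}&\zeta_y(H_A-\lambda)f+2\,(i\zeta_y\alpha-\nabla\zeta_y)\cdot Df\\
&+\big(|\alpha|^2\zeta_y+2i\alpha\cdot\nabla\zeta_y-\Delta\zeta_y\big)f\,.
\end{align*}
The left hand side has norm at least $d\,\|\zeta_yf\|$. Therefore
\[
d\,\|\zeta_yf\|\le\|\zeta_y(H_A-\lambda)f\|+Cr^{-2}\|Df\|_{L^2(\Omega_y)}+Cr^{-3}\|f\|_{L^2(\Omega_y)}\,.
\]
Take the $L^2$ norm in $y$. For every $x$ we have $\int\zeta_y(x)^2dy=1$ and $\int\mathbf 1_{\Omega_y}(x)\,dy=\pi r^2$, so
\[
d\,\|f\|\le\|(H_A-\lambda)f\|+Cr^{-1}\|Df\|+Cr^{-2}\|f\|\,.
\]
By F1 there are normalized $f_n\in\Cc$ with $\|(H_A-\lambda)f_n\|\to0$. They satisfy $\|Df_n\|^2=\langle f_n,(H_A-V)f_n\rangle\le\lambda+\|V\|_\infty+o(1)$. Taking $f=f_n$ and letting $n\to\infty$ completes the proof.
\end{proof}

\appendix
\section*{Appendices}

\section{A local choice of gauge}

\begin{lemma}\label{L-gauge}
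Let $A$ be a smooth vector potential with $\|\curl A\|_\infty\le\delta$, and let $\Omega$ be an open disc of radius $r$. There is a real $\varphi\in C^\infty(\Omega)$ such that $\alpha:=A-\nabla\varphi$ satisfies $\dv\alpha=0$ and $|\alpha|\le3\delta r$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $\theta$ be a smooth cut-off with $0\le\theta\le1$, equal to $1$ on $\Omega$ and supported in the concentric disc of radius $2r$. The field
\[
\alpha(x):=\frac1{2\pi}\int_{\R^2}\frac{(x-z)^\perp}{|x-z|^2}\,(\theta\curl A)(z)\,dz
\]
is the rotated gradient of the logarithmic potential of $\theta\curl A$. Hence it is smooth and divergence free, and $\curl\alpha=\theta\curl A$. Thus $A-\alpha$ is a gradient on $\Omega$. For $x\in\Omega$ we have $|\alpha(x)|\le\frac\delta{2\pi}\int_{|z|<3r}|z|^{-1}dz=3\delta r$.
\end{proof}

\section{On the form of the Hausdorff estimate}\label{A-haus}

This appendix justifies Remark \ref{R-haus} and is not used in the proof of Theorem \ref{main}.

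If $\dist(\partial K,Y)>d_K(X,Y)$, then a segment of length at most $d_K(X,Y)$ with one end in $Y$ cannot meet $\partial K$. The nearest points in the definition of $d_K$ then all belong to $K$, so $\dist_H(X\cap K,Y\cap K)=d_K(X,Y)$. Thus \eqref{haus} gives the estimate as printed in \cite{CHP1} whenever $\dist(\partial K,\sigma(H^{\epsilon,0}))>C_K\sqrt{\kappa\epsilon}$.

Some restriction of this kind is necessary, whatever the potential $V$. Take $B\equiv B_0$, so that $H^{\epsilon,\kappa}$ is gauge equivalent to $H^{(1+\kappa)\epsilon,0}$ for $\epsilon\le1/2$. For small $\epsilon$, the function $e(\epsilon):=\inf\sigma(H^{\epsilon,0})$ equals $mB_0\epsilon+\mathcal O(\epsilon^{3/2})$ by Theorem \ref{main}, and it is continuous by Proposition \ref{P-stab}. Fix a small $t>0$, so that $e(t)<e(2t)$, and let $\epsilon$ be the largest minimizer of $e$ on $[t,2t]$. Then $\epsilon<2t$, and $e((1+\kappa)\epsilon)>e(\epsilon)$ for all small $\kappa>0$. Set
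\[
K':=[2mB_0\epsilon,4mB_0\epsilon]\,,\qquad K:=\{e(\epsilon)\}\cup K'\,.
\]
For small $\kappa>0$, the set $\sigma(H^{\epsilon,\kappa})\cap K$ is contained in $K'$, and it is not empty since it contains the second island. On the other hand $\sigma(H^{\epsilon,0})\cap K$ contains $e(\epsilon)\notin K'$. With $K$ and $\epsilon$ fixed, the Hausdorff distance between these two sets therefore does not tend to $0$ with $\kappa$.

\end{document}
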